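\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
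\newcommand{\GKdim}{\operatorname{GKdim}}
\newcommand{\Qg}{Q_{\mathrm{gr}}}
\newcommand{\Hg}{H_{(g)}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\ovl}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ehd}{\overset{\bullet}=}

\title{Maximal Orders in the Sklyanin Algebra\\ via Lattice Stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a 3-dimensional Sklyanin algebra over an algebraically closed field, not finite over its centre. Hipwood, extending work of Rogalski, Sierra and Stafford, proved that the maximal orders inside $S$ and its Veronese rings come from blowups at virtually effective divisors on the associated elliptic curve.

We give a short, direct proof of the full theorem. Blowups are constructed from stabilisers of lattices in a filtered module. This treats effective and non-effective divisors together, and one argument covers both $S$ and its 3-Veronese. No earlier result on noncommutative blowups is used.
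\end{abstract}

\tableofcontents

\section{Introduction}

Subalgebras of the Sklyanin algebra are a basic test case for the classification of noncommutative projective surfaces. Hipwood \cite{Hi} showed that the maximal orders among them are blowups, in a suitably generalised sense. His proof stands at the end of a long chain of papers. Our aim is to prove the same theorem directly from the basic properties of the Sklyanin algebra.

\subsection*{First definitions and notations}

All algebras are over an algebraically closed field $\Bbbk$. An $\mathbb{N}$-graded algebra $A$ is \emph{connected graded (cg)} if $A_0=\Bbbk$ and each $A_n$ is finite dimensional. Its $d$-Veronese is $A^{(d)}=\bigoplus_n A_{dn}$. A graded domain $A$ of finite Gelfand-Kirillov dimension has a graded quotient ring $\Qg(A)$.

Graded domains $A\subseteq A'\subseteq \Qg(A)$ are \emph{equivalent orders} if $aA'b\subseteq A$ for some nonzero $a,b\in\Qg(A)$. One can always choose $a$ and $b$ homogeneous and in $A$. Given $A\subseteq A''\subseteq\Qg(A)$, we call $A$ a \emph{maximal $A''$-order} if no graded $A'$ with $A\subsetneq A'\subseteq A''$ is equivalent to $A$. When $A''=\Qg(A)$ we call $A$ a \emph{maximal order}.

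Let $\NN$ be an invertible sheaf on an elliptic curve $E$, and let $\theta$ be an automorphism of $E$. Define $\NN_n$ for $n\in\Z$ by $\NN_1=\NN$ and $\NN_{m+n}=\NN_m\otimes(\theta^m)^*\NN_n$. The \emph{twisted homogeneous coordinate ring} is $B(E,\NN,\theta)=\bigoplus_{n\geq0}H^0(E,\NN_n)$. Embedding $\NN$ in the constant sheaf $\Bbbk(E)$ makes it a subring of $\Bbbk(E)[t,t^{-1};\theta]$, where $tf=(f\circ\theta)t$.

\subsection*{The main results}

\begin{hypothesis}[Standing Assumption]\label{hyp}
The ring $S$ is a 3-dimensional Sklyanin algebra, with central element $g\in S_3$ and $S/gS=B(E,\LL,\sigma)$. Here $E$ is a smooth elliptic curve, $\deg\LL=3$, and $\sigma$ has infinite order.
\end{hypothesis}

\begin{notation}\label{not H}
The letter $H$ stands for either $S$ or $T=S^{(3)}$, the latter graded by $T_n=S_{3n}$. We write $\gamma$ for the degree of $g$ in $H$, and put $B=H/gH=B(E,\MM,\rho)$ and $\mu=\deg\MM$. Thus
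$$(\gamma,\MM,\rho,\mu)=(3,\LL,\sigma,3)\ \text{ if }H=S,\qquad (\gamma,\MM,\rho,\mu)=(1,\LL_3,\sigma^3,9)\ \text{ if }H=T.$$
Let $Q=\Qg(H)$, and let $\Hg\subseteq Q$ be obtained by inverting the homogeneous elements of $H\setminus gH$. Each nonzero homogeneous element of $Q$ is uniquely an integer power of $g$ times a unit of $\Hg$. A bar denotes the image in $\Hg/g\Hg=\Bbbk(E)[t,t^{-1};\rho]$.

A graded subspace $X\subseteq\Hg$ is \emph{$g$-divisible} if $X\cap g\Hg=gX$. If $gX\subseteq X$, its \emph{$g$-divisible hull} is $\wh X=\{q\in\Hg\mid g^nq\in X\text{ for some }n\geq 0\}$. We write $X\ehd Y$ if $X_n=Y_n$ for $n\gg0$.
\end{notation}

The next definition is that of \cite[Definitions 1.5, 4.9 and 4.16]{Hi}, which follows \cite{RSS1}.

\begin{definition}\label{def vb}
For a divisor $\bfx$ on $E$ put $[\bfx]_n=\bfx+\rho^{-1}(\bfx)+\dots+\rho^{1-n}(\bfx)$. We call $\bfx$ \emph{virtually effective} if $[\bfx]_n$ is effective for all $n\gg0$. A \emph{virtual blowup of $H$} at such an $\bfx$ is a cg subalgebra $F\subseteq\Hg$ with $\Qg(F)=Q$ such that:
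\begin{enumerate}[(1)]
\item $F$ and $F\cap H$ are $g$-divisible;
\item $F$ is a maximal order and $F\cap H$ is a maximal $H$-order;
\item $F\cap H$ contains an ideal $K$ of $F$ with $\GKdim(F/K)\leq1$;
\item $\ovl F\ehd B(E,\MM(-\bfx),\rho)$.
\end{enumerate}
\end{definition}

\begin{theorem}[proved in Section~\ref{sec main}]\label{main}
Let $d\geq1$ be coprime to $\gamma$, and let $U$ be a cg maximal $H^{(d)}$-order with $\ovl U\neq\Bbbk$. Then there are a virtually effective divisor $\bfx$ with $0\leq\deg\bfx<\mu$ and a virtual blowup $F$ of $H$ at $\bfx$ such that
$$U=(F\cap H)^{(d)}.$$
The ring $F^{(d)}$ is the unique maximal order containing and equivalent to $U$. The rings $F$, $F\cap H$ and $U$ are noetherian.
\end{theorem}

For $H=S$ we have $\deg\bfx\leq2$, and this gives Hipwood's main theorem \cite[Theorems 1.7, 1.9 and 5.7(1)]{Hi}. Uniqueness there must also be read within the equivalence class of $U$, since $S$ is itself a maximal order. For $H=T$ we have $\deg\bfx\leq8$, and this gives \cite[Theorem 5.7(2)]{Hi}, which is due to Rogalski, Sierra and Stafford \cite[Theorem 8.11]{RSS1}. Between them the two cases cover every Veronese ring of $S$. The existence of virtual blowups \cite[Proposition 1.6]{Hi} comes out of the same construction.

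\begin{prop}[proved in Section~\ref{sec main}]\label{existence}
There is a virtual blowup of $H$ at every virtually effective divisor of degree less than $\mu$.
\end{prop}

\subsection*{History and motivation}

Rogalski \cite{Ro} classified the maximal orders in $T$ that are generated in degree one. Rogalski, Sierra and Stafford \cite{RSS1,RSS2} removed this restriction, and Hipwood \cite{Hi,thesis} passed from $T$ to $S$. To our knowledge this is the only earlier proof of Theorem~\ref{main}.

That proof first builds the blowups at effective divisors from generators, and establishes their Hilbert series and their Auslander-Gorenstein and Cohen-Macaulay properties. For $S$ this includes a semicontinuity argument on Grassmannians. It then compares an arbitrary order with one of these rings, using the classification of noncommutative curves \cite{AS} and a calculus of divisor layerings based on \cite{VdB}. Maximal orders appear as endomorphism rings of reflexive modules, and a final step needs the existence of minimal sporadic ideals.

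We quote none of these results. Three arguments take their place.
\begin{enumerate}[(1)]
\item The ring $B$ is a finite module over the commutative ring generated by left and right multiplication by one element. Most finiteness statements then reduce to the Hilbert basis theorem (Section~\ref{sec gdiv}).
\item A minimal counterexample argument shows that the subalgebras in question stabilise a lattice in a certain filtered module. The image of the full stabiliser is found by counting linear conditions (Section~\ref{sec stab}).
\item A quadratic estimate in $\Pic E$ shows that the stabiliser has a smallest nonzero ideal. The maximal order is the endomorphism ring of that ideal (Section~\ref{sec ideals}).
\end{enumerate}
The explicit generators and homological properties of blowups obtained in \cite{Hi} are not needed here, and we do not reprove them.

Several ideas are borrowed. The reduction from $U$ to $\wh{U[g]}$, including the use of Nakayama's lemma in Proposition~\ref{U to V}, is that of \cite[Section 8]{RSS1}. Theorem~\ref{smallest} is a form of the minimal sporadic ideal theorem \cite[Theorem 8.8]{RSS2}. Proposition~\ref{curve} is a weak version of results of Artin and Stafford \cite{AS}, and uses their method of base divisors. The module in Proposition~\ref{module} is a variant of the local model of Van den Bergh and Van Gastel \cite{VV,VdB}; compare also the formal difference operators of Rains \cite{Ra}. Describing rings as stabilisers of subspaces is familiar from the Weyl algebra \cite{CH}. Lemma~\ref{pic} is a known relation between divisors and Hilbert series; see \cite{ATV2,Aj,DV,NS}. Smaller debts are noted where they occur.

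\section{$g$-divisible subalgebras and their images}\label{sec gdiv}

This section collects the finiteness properties of subalgebras of $H$. Apart from textbook ring theory, the paper relies on the following three facts.

\begin{enumerate}[(F1)]
\item The ring $S$ is a noetherian domain of finite global dimension, and $\dim_\Bbbk S_n=\binom{n+2}{2}$ \cite{ATV1,ATV2}.
\item There is an exact functor $\sh$ from graded right $B$-modules to quasi-coherent sheaves on $E$, with right adjoint $\Gamma_*(\FF)=\bigoplus_{n\in\Z}H^0(E,\FF\otimes\MM_n)$. It sends $B(-m)$ to $\MM_m^{-1}$. For finitely generated $M$, the map $M\to\Gamma_*\sh(M)$ is bijective in large degrees. This is the theorem of Artin and Van den Bergh \cite{AV}; see also \cite{AZ}.
\item If $\bfb,\bfb'$ are disjoint effective divisors and $\FF$ is invertible with $\deg\FF>\deg(\bfb+\bfb')$, then $H^0(\FF(-\bfb))+H^0(\FF(-\bfb'))=H^0(\FF)$. This follows from the Riemann-Roch Theorem.
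\end{enumerate}

An automorphism of $E$ of infinite order is a translation, so all its orbits are infinite. For a nonzero homogeneous element $b$ of $B(E,\NN,\theta)$, let $\dv(b)$ be its divisor as a section of the appropriate $\NN_n$. If $a$ has degree $m$, then $\dv(ab)=\dv(a)+\theta^{-m}(\dv b)$.

\begin{notation}\label{not R}
Put $R=H/(g-1)H$, and write $X^\circ$ for the image in $R$ of $X\subseteq H$. The ring $R$ is filtered by $R_{\leq n}=(H_{\leq n})^\circ$, with $\gr R=B$. In particular it is a domain. Subspaces and quotients of filtered spaces get the induced filtrations.

The ring $R$ is also $\Z/\gamma\Z$-graded, and the words \emph{graded} and \emph{homogeneous} refer to this grading when applied to $R$. For a graded subspace $A\subseteq R$, let $\wt A$ be the span of the homogeneous elements of $H$ with image in $A$. Each $H_n$ embeds in $R$. It follows that $A\mapsto\wt A$ is a bijection onto the $g$-divisible subspaces of $H$, that the image of $\wt A$ in $B$ is $\gr A$, and that $\wt{X^\circ}=\wh X$ for graded $X\subseteq H$ with $gX\subseteq X$.
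\end{notation}

The last assertion of the next lemma is known; see \cite{RSS0} and \cite[Section 2]{RSS1}. It is the first assertion that we will use most.

\begin{lemma}\label{bimodule}
Let $D=B(E,\NN,\theta)$, where $\deg\NN\geq1$ and $\theta$ has infinite order. Let $u\in D$ be nonzero and homogeneous of positive degree. Then $D$ is a finitely generated $\Bbbk[x,y]$-module, where $x$ and $y$ act as left and right multiplication by $u$. Every graded subalgebra $C$ of $D$ is noetherian, and its nonzero graded ideals have finite codimension.
\end{lemma}
\begin{proof}
Let $r=\deg u$. The spaces $uD_{n-r}$ and $D_{n-r}u$ consist of the sections of $\NN_n$ vanishing on $\dv(u)$ and on $\theta^{r-n}(\dv u)$ respectively. For $n\gg0$ these divisors are disjoint, so $uD_{n-r}+D_{n-r}u=D_n$ by (F3). The graded Nakayama lemma gives the first assertion.

If $u\in C$, then $C$ is a $\Bbbk[x,y]$-submodule of $D$, and so is finitely generated. Hence $C/uC$ is finite over $\Bbbk[y]$, $C/Cu$ is finite over $\Bbbk[x]$, and $C/(uC+Cu)$ is finite dimensional. Now choose $u$ in a given proper nonzero graded one-sided or two-sided ideal.
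\end{proof}

\begin{cor}\label{finite}
Let $x$ and $y$ act as left and right multiplication by an element $u$.
\begin{enumerate}[(1)]
\item If $u\in H$ is homogeneous of positive degree and $\ovl u\neq0$, then $H$ is a finitely generated $\Bbbk[x,y,g]$-module.
\item If $u\in R\setminus\Bbbk$, then $R$ is a finitely generated $\Bbbk[x,y]$-module.
\item Let $A\neq\Bbbk$ be a graded subalgebra of $R$. Every nonzero ideal $I$ of $A$ has finite codimension and contains a nonzero graded ideal.
\end{enumerate}
\end{cor}
\begin{proof}
Parts (1) and (2) follow by lifting generators from $B$. For (3), take $u\in I\setminus\Bbbk$. Then $A/I$ is a subquotient of $R$ killed by $x$ and $y$, so it is finite dimensional. If $v\in A\setminus\Bbbk$ is homogeneous, $I$ therefore contains a nonzero polynomial in $v^\gamma$, and this is a homogeneous element.
\end{proof}

Call a graded subalgebra $C\subseteq B$ \emph{birational} if $bB_1\subseteq C$ for some nonzero homogeneous $b\in C$. Call a subalgebra $A\subseteq R$ birational if $\gr A$ is.

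\begin{prop}\label{curve}
Let $C\subseteq B$ be birational. There are a finite set $\Pi$ of points on distinct $\rho$-orbits, integers $e_p\geq0$ for $p\in\Pi$, and an integer $c\geq1$, with the following properties.
\begin{enumerate}[(1)]
\item The sum $e=\sum e_p$ is less than $\mu$, and $\dim C_n=(\mu-e)n+o(n)$.
\item Let $p\in\Pi$, $i\leq-c$ and $k\geq c$. Then all elements of $C_{k-i}$ vanish to order at least $e_p$ at $\rho^i(p)$.
\item Let $p,i,k$ be as in (2). If $f\in\Bbbk(E)$ is regular at $\rho^i(p)$, then for some $m$ there is $b\in C_m$ with $bf\in C$ that does not vanish at $\rho^{i-m}(p)$. If $f$ is regular at $\rho^k(p)$, then there is a homogeneous $b\in C$ with $fb\in C$ that does not vanish at $\rho^k(p)$.
\end{enumerate}
\end{prop}
\begin{proof}
\textit{Step 1: base divisors.} Choose nonzero $u,u'\in C$ of consecutive positive degrees. Let $\Pi$ represent the orbits meeting the support $Z$ of $\dv(u)+\dv(u')$. Choose $c$ so large that $Z\subseteq\{\rho^i(p)\mid p\in\Pi,\ |i|<c\}$, and that for each $n\geq c$ the space $C_n$ contains both a monomial in $u,u'$ and a nonzero left multiple of $B_1$. As $\MM$ is very ample, the ratios of elements of $C_n$ then generate $\Bbbk(E)$.

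For $n\geq c$ let $\bfd_n$ be the base divisor of $C_n\subseteq H^0(\MM_n)$. For $k-i\geq c$ let $\delta_p(i,k)$ be the coefficient of $\rho^i(p)$ in $\bfd_{k-i}$. The monomials show that $\bfd_n\leq[\dv(u)+\dv(u')]_n$. So $\bfd_n$ is supported on the orbits of $\Pi$, the function $\delta_p$ is bounded, and
\begin{equation}\label{window}
\delta_p(i,k)=0\quad\text{if }i\geq c\text{ or }k\leq-c.
\end{equation}
Since $C$ is a ring, $\delta_p(i,l)\leq\delta_p(i,k)+\delta_p(k,l)$ whenever the terms are defined.

Let $e_p$ be the minimum of $\delta_p(i,k)$ over $i\leq-c$ and $k\geq c$, attained at $(i_0,k_0)$ say. Then (2) holds. By (\ref{window}) and the triangle inequality, $\delta_p(i,k)=e_p$ whenever $i\leq i_0-c$ and $k\geq k_0+c$. Thus $\deg\bfd_n=en+O(1)$, and so $\dim C_n\leq(\mu-e)n+O(1)$.

\smallskip
\textit{Step 2: complete linear systems.} Fix $r\geq c$. Put $\NN=\MM_r(-\bfd_r)$, which has positive degree, and let
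$$C'=\Bbbk\langle C_r\rangle\subseteq D=B(E,\NN,\rho^r)\subseteq B.$$
We claim that $D_l\subseteq C$ for $l\gg0$. Choose $a,a'\in C_r$ with no common zero as sections of $\NN$. By (F3), both $aD+a'D$ and $Da+Da'$ have finite codimension in $D$. So $D$ is a finite $C'$-module on each side. Also $\Qg(C')=\Qg(D)$ by the choice of $c$. Clearing denominators gives nonzero homogeneous $v,v'$ with $vD\subseteq C'$ and $Dv'\subseteq C'$. Then $C'$ contains the ideal $Dv'vD$, which has finite codimension in $D$ by Lemma~\ref{bimodule}. This proves the claim.

\smallskip
\textit{Step 3.} Multiplying $D_l$ by nonzero elements of $C_c,\dots,C_{c+r-1}$ shows that
$$\liminf_n\ (\dim C_n)/n\ \geq\ (\deg\NN)/r=\mu-(\deg\bfd_r)/r.$$
The right side is positive, and tends to $\mu-e$ as $r\to\infty$. With Step 1 this proves (1).

For (3), fix $r$ and let $m=rl$ with $l\gg0$. Then $D_l\subseteq C$ is the space of sections of $\MM_m$ vanishing on $\sum_{j=0}^{l-1}\rho^{-rj}(\bfd_r)$. By (\ref{window}) this divisor contains neither $\rho^{i-m}(p)$ nor $\rho^k(p)$. For the first claim, impose further vanishing on the pole divisor of $f\circ\rho^m$, which also avoids $\rho^{i-m}(p)$. For large $l$ the resulting sheaf is globally generated, so it has a section $b$ that does not vanish at $\rho^{i-m}(p)$. Then $bf=(f\circ\rho^m)b\in D_l$. For the second claim, use the pole divisor of $f$ in the same way.
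\end{proof}

The next two lemmas concern equivalent orders. They correspond to \cite[Proposition 2.16]{RSS1} and \cite[Lemma 2.14]{Hi}.

\begin{lemma}\label{same growth}
Let $A\subseteq W$ be graded subalgebras of $R$, with $A$ birational. Suppose that $\dim\gr_nW-\dim\gr_nA=o(n)$. Then $aWb\subseteq A$ for some nonzero homogeneous $a,b\in A$.
\end{lemma}
\begin{proof}
Choose $u\in A\setminus\Bbbk$. By Corollary~\ref{finite}(2), $Y=W/A$ is a finitely generated $\Bbbk[x,y]$-module. It is torsion, because $\dim Y_{\leq n}=o(n^2)$. So $Y\otimes_{\Bbbk[y]}\Bbbk(y)$ is finite dimensional over $\Bbbk(y)$, and $A$ acts on it $\Bbbk(y)$-linearly from the left.

A matrix ring over $\Bbbk(y)$ has GK-dimension one, whereas $\GKdim A=2$ by Lemma~\ref{bimodule} and Proposition~\ref{curve}(1). So the action has a nonzero kernel, which contains a nonzero homogeneous $a$ by Corollary~\ref{finite}(3). Thus $aY$ lies in the $\Bbbk[y]$-torsion submodule of $Y$. This submodule is finitely generated over $\Bbbk[x,y]$, so it is killed by one nonzero polynomial $h(y)$. The graded right ideal $\{b\in A\mid aWb\subseteq A\}$ therefore contains $h(u)\neq0$.
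\end{proof}

\begin{lemma}\label{in Hg}
Let $X\subseteq\Hg$ be a $g$-divisible subalgebra and $G\subseteq Q$ a graded subalgebra. Suppose that $aGb\subseteq X$ for nonzero homogeneous $a,b\in X$. Then $G\subseteq\Hg$, and $a_0\wh{G[g]}b_0\subseteq X$ for some homogeneous $a_0,b_0\in X\setminus gX$.
\end{lemma}
\begin{proof}
If a homogeneous $q\in G$ were a unit of $\Hg$ times a negative power of $g$, then $aq^nb\notin\Hg$ for large $n$. So $G\subseteq\Hg$. Obtain $a_0,b_0$ from $a,b$ by removing all factors of $g$. For $q\in\wh{G[g]}$ we have $g^na_0qb_0\in X$ for large $n$, and hence $a_0qb_0\in X$.
\end{proof}

\section{The noncommutative blowups as stabilisers}\label{sec stab}

We now construct the rings that take the place of the blowups of \cite{Hi,RSS1}, and show that every graded birational subalgebra of $R$ is close to one of them. The first task is to build the module on which they act.

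\begin{prop}\label{module}
Let $p\in E$ and $e\geq0$, and put $\OO=\Bbbk[z]/(z^e)$. There is a graded right $R$-module $P=P(p,e)$ with an exhaustive filtration by graded subspaces $P_{\leq i}$, for $i\in\Z$, such that $P_{\leq i}R_{\leq n}\subseteq P_{\leq i+n}$ and the following hold.
\begin{enumerate}[(1)]
\item The ring $\OO$ acts by $R$-endomorphisms preserving the grading and the filtration. Each $\gr_iP$ is free of rank one over $\OO$ and lies in degree $i$ modulo $\gamma$.
\item If $b\in B_n$ vanishes to order exactly $m$ at $\rho^i(p)$, then $(\gr_iP)b=z^m\gr_{i+n}P$.
\end{enumerate}
\end{prop}
\begin{proof}
The skyscraper sheaf $\Bbbk(E)/\OO_{E,p}$ is an injective quasi-coherent sheaf. The functor $\Gamma_*$ has an exact left adjoint by (F2), so $\II=\Gamma_*(\Bbbk(E)/\OO_{E,p})$ is an injective graded $B$-module. Explicitly $\II_i=\Bbbk(E)/(\MM_i)_p$, and $b\in B_n$ acts on $\II_i$ as multiplication by $(\rho^i)^*b$. A local parameter $z$ at $p$ acts on $\II$ as a surjective $B$-endomorphism.

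Let $\EE$ be the injective hull of $\II$ among graded $H$-modules. The annihilator of $g$ in $\EE$ is a $B$-module and an essential extension of $\II$, so it equals $\II$. By injectivity, $\EE g=\EE$, and $z$ extends to a degree zero endomorphism of $\EE$. Put
$$P'=\Big\{(\xi_i)\in\prod_{i\in\Z}\EE_i\ \Big|\ \xi_ig=\xi_{i+\gamma}\text{ for all }i,\text{ and }\xi_i=0\text{ for }i\gg0\Big\}.$$
An element $h\in H_n$ acts by $(\xi h)_{i+n}=\xi_ih$. Since $g$ acts as the identity, $P'$ is an $R$-module. It is graded by the residue of $i$ modulo $\gamma$.

Let $P'_{\leq i}$ consist of those $\xi$ with $\xi_l=0$ for all $l>i$. This filtration is complete and separated. Because $\EE g=\EE$, the map $\xi\mapsto\xi_i$ identifies $\gr_iP'$ with $\II_i$. As $z$ is surjective on each $\II_i$, completeness makes it surjective on each $P'_{\leq i}$.

Let $P$ be the kernel of $z^e$ on $P'$. By the snake lemma, $\gr_iP$ is the kernel of $z^e$ on $\II_i$, namely $z^{-e}(\MM_i)_p/(\MM_i)_p$. Both (1) and (2) follow.
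\end{proof}

The \emph{level} of a nonzero $\xi\in P$ is the least $i$ with $\xi\in P_{\leq i}$. We also need a reformulation of virtual effectiveness.

\begin{lemma}\label{beta}
Let $\bfx$ be a divisor supported on the orbits of a finite set $\Pi$ of points on distinct $\rho$-orbits. For $p\in\Pi$, let $\beta_{p,i}$ be the sum of the coefficients in $\bfx$ of the points $\rho^l(p)$ with $l<i$, and let $e_p$ be the value of $\beta_{p,i}$ for $i\gg0$. Then the coefficient of $\rho^i(p)$ in $[\bfx]_n$ is $\beta_{p,i+n}-\beta_{p,i}$. Moreover $\bfx$ is virtually effective if and only if $0\leq\beta_{p,i}\leq e_p$ for all $p$ and $i$.
\end{lemma}
\begin{proof}
The formula is immediate. For $n\gg0$, every $i$ satisfies $\beta_{p,i}=0$ or $\beta_{p,i+n}=e_p$. So the coefficients of $[\bfx]_n$ are exactly the numbers $\beta_{p,i}$ and $e_p-\beta_{p,i}$.
\end{proof}

\begin{definition}\label{def stab}
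Let $\Pi$ be a finite set of points on distinct $\rho$-orbits, and let $e_p\geq0$ be integers with $e=\sum_{p\in\Pi}e_p<\mu$. Put $P_p=P(p,e_p)$. A \emph{lattice} in $P_p$ is a graded $\Bbbk[z]$-submodule $N_p$ with $(P_p)_{\leq-c}\subseteq N_p\subseteq(P_p)_{\leq c}$ for some $c\geq1$. Given such lattices, we call the graded algebra
$$W=\{w\in R\mid N_pw\subseteq N_p\text{ for all }p\in\Pi\}$$
a \emph{lattice stabiliser}. Write $\gr_iN_p=z^{\beta_{p,i}}\gr_iP_p$ with $0\leq\beta_{p,i}\leq e_p$. The \emph{divisor} of $W$ is
$$\bfx=\sum_{p\in\Pi}\sum_{i\in\Z}(\beta_{p,i+1}-\beta_{p,i})\,\rho^i(p).$$
Finally, let $L_p=P_p/N_p$ and $L=\bigoplus_pL_p$. These are right $W$-modules.
\end{definition}

Here $\beta_{p,i}=0$ for $i\leq-c$ and $\beta_{p,i}=e_p$ for $i>c$. So the notation agrees with Lemma~\ref{beta}, and $\bfx$ is virtually effective of degree $e$.

\begin{theorem}\label{stab}
Let $W$ be a lattice stabiliser with divisor $\bfx$.
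\begin{enumerate}[(1)]
\item The ring $\gr W$ is a subalgebra of finite codimension in $B'=B(E,\MM(-\bfx),\rho)$.
\item For $r_1,\dots,r_m\in R$, the right ideal $\{w\in W\mid r_jw\in W\text{ for all }j\}$ is the annihilator of a finite subset of $L$, and it is nonzero. In particular $\Qg(\wt W)=Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1). An element of $\gr_nW$ maps $\gr_iN_p$ into $\gr_{i+n}N_p$. So it vanishes to order at least $\beta_{p,i+n}-\beta_{p,i}$ at $\rho^i(p)$. Thus $\gr W\subseteq B'$.

We now bound the codimension of $W_{\leq n}$ in $R_{\leq n}$. Let $\Phi_{p,n}$ be the space of $\Bbbk[z]$-linear maps $N_p\to L_p$ that send $(N_p)_{\leq i}$ into $(L_p)_{\leq i+n}$ for all $i$. The action of $R$ embeds $R_{\leq n}/W_{\leq n}$ in $\bigoplus_p\Phi_{p,n}$. We have $\Phi_{p,n}=0$ for $n\leq-2c$, and
$$\dim\Phi_{p,n}/\Phi_{p,n-1}\leq\sum_i\dim\Hom_{\Bbbk[z]}(\gr_iN_p,\gr_{i+n}L_p)=\sum_i\min(e_p-\beta_{p,i},\,\beta_{p,i+n}).$$
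The last sum is always finite. For $n>2c$, each $i$ has $\beta_{p,i}=0$ or $\beta_{p,i+n}=e_p$, so the sum equals $\sum_i(\beta_{p,i+n}-\beta_{p,i})=ne_p$. Hence
$$\sum_{m=0}^n(\dim B_m-\dim\gr_mW)\leq\sum_{m=0}^nme+O(1).$$
By the Riemann-Roch Theorem, $me=\dim B_m-\dim B'_m$. So $\sum_{m\leq n}\dim(B'_m/\gr_mW)$ is bounded, as required.

(2). We have $r_jw\in W$ if and only if $w$ kills the image of $N_pr_j$ in $L_p$ for each $p$. This image lies in some $(L_p)_{\leq k}$, and so is finite dimensional. The annihilator of a finite subset of $L$ is nonzero, because $\dim L_{\leq n}=O(n)$ while $\dim W_{\leq n}$ grows quadratically by (1). If the $r_j$ are homogeneous then the right ideal is graded. So each homogeneous element of $H$ is a fraction of homogeneous elements of $\wt W$.
\end{proof}

The next theorem is the central step of the classification.

\begin{theorem}\label{key}
Every graded birational subalgebra $A\subseteq R$ is contained in a lattice stabiliser $W$ such that $aWb\subseteq A$ for some nonzero homogeneous $a,b\in A$.
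\end{theorem}
\begin{proof}
Apply Proposition~\ref{curve} to $C=\gr A$ to obtain $\Pi$, $e_p$ and $c$. Fix $p\in\Pi$ and put $P=P(p,e_p)$. We claim that
\begin{equation}\label{claim}
P_{\leq-c}\,A\subseteq P_{\leq c-1}.
\end{equation}
Granting this, $N_p=P_{\leq-c}A$ is a lattice stabilised by $A$. The resulting stabiliser $W$ has $\dim\gr_nW=(\mu-e)n$ for $n\gg0$, by Theorem~\ref{stab}(1). Proposition~\ref{curve}(1) and Lemma~\ref{same growth} then finish the proof.

\smallskip
\textit{Step 1: a minimal counterexample.} Suppose that (\ref{claim}) fails. Choose $i\leq-c$, $n\geq 0$, $\xi\in P_{\leq i}$ and $a\in A_{\leq n}$ such that $\xi a$ has level $k\geq c$, with $j=i+n-k\geq0$ as small as possible. Minimality says that
\begin{equation}\label{minimal}
P_{\leq i'}A_{\leq n'}\subseteq P_{\leq k'-1}\quad\text{whenever }i'\leq-c,\ \ k'\geq c\ \text{ and }\ i'+n'-k'<j.
\end{equation}
In particular the class $\ovl a\in C_n$ of $a$ is nonzero, and $P_{\leq i-1}a\subseteq P_{\leq k-1}$. Also $j>0$, because $C_{k-i}$ kills $\gr_iP$ by Proposition~\ref{curve}(2).

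\smallskip
\textit{Step 2: a relation in $C$.} The points $\rho^i(p)$ and $\rho^{i-j}(p)$ are distinct. Choose $f\in\Bbbk(E)$ vanishing to order at least $e_p$ at the first and invertible at the second. Then
$$f'=\ovl a^{\,-1}f^{-1}\ovl a=f^{-1}\circ\rho^{-n}$$
is regular at $\rho^k(p)$, since $k-n=i-j$. By Proposition~\ref{curve}(3) there are $b_1\in C_m$ and $b_2\in C_{m'}$ with $b_1f,\,f'b_2\in C$, such that $b_1$ does not vanish at $\rho^{i-m}(p)$ and $b_2$ does not vanish at $\rho^k(p)$. By construction
$$b_1\,\ovl a\,b_2=(b_1f)\,\ovl a\,(f'b_2).$$
Lift $b_1$ and $b_1f$ to $a_1,a_1'\in A_{\leq m}$. Lift $b_2$ and $f'b_2$ to $a_2,a_2'\in A_{\leq m'}$. Then
$$w=a_1aa_2-a_1'aa_2'\in A_{\leq m+n+m'-1}.$$

\textit{Step 3: the contradiction.} We use Proposition~\ref{module}(2). As $b_1$ maps $\gr_{i-m}P$ onto $\gr_iP$, there is $\eta\in P_{\leq i-m}$ with $\eta a_1-\xi\in P_{\leq i-1}$. By Step 1, $\eta a_1a$ has level $k$. Since $b_2$ is injective on $\gr_kP$, the element $\eta a_1aa_2$ has level $k+m'$.

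On the other hand $b_1f$ vanishes to order at least $e_p$ at $\rho^{i-m}(p)$, so $\eta a_1'\in P_{\leq i-1}$. Hence $\eta a_1'aa_2'\in P_{\leq k+m'-1}$. Thus $\eta w$ has level $k+m'$. This contradicts (\ref{minimal}), because
$$(i-m)+(m+n+m'-1)-(k+m')=j-1.\qedhere$$
\end{proof}

\section{Ideals and $g$-divisible maximal orders}\label{sec ideals}

Throughout this section $W$ is a lattice stabiliser, with the notation of Definition~\ref{def stab}. We show that $W$ has a smallest nonzero ideal, and use that ideal to produce a virtual blowup.

\subsection*{The smallest ideal}

Since $\sigma$ is a translation, the class $\varepsilon=[\sigma^{-1}(q)]-[q]\in\Pic E$ does not depend on $q\in E$. It has infinite order, and $[\LL_m]=m[\LL]+3\binom m2\varepsilon$.

Let $J$ be a nonzero $g$-divisible right ideal of $S$. By (F2) there is an effective divisor $\bfb=\bfb(J)$ with $\sh(\ovl J)=\OO_E(-\bfb)$. Thus $\ovl J_n\subseteq H^0(\LL_n(-\bfb))$ for all $n$, with equality for $n\gg0$. The next lemma is the only place where we use that $S$ has finite global dimension.

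\begin{lemma}\label{pic}
There are integers $a\geq0$ and $\kappa\leq\binom a2$ such that
$$[\bfb(J)]=a[\LL]+3\kappa\varepsilon\qquad\text{and}\qquad\dim J_n=\tbinom{n+2}2-a(n+1)+\kappa\quad\text{for }n\gg0.$$
Consequently, if $J\subseteq J'$ are two such right ideals with $\bfb(J)=\bfb(J')$, then $J=J'$.
\end{lemma}
\begin{proof}
Take a finite graded free resolution of $J$, and let $n_m$ be the alternating count of its summands $S(-m)$. The resolution stays exact modulo $g$, because $J$ has no $g$-torsion, and it then resolves $J/gJ=\ovl J$. Applying $\sh$ and taking ranks and determinants gives $\sum n_m=1$ and $[\bfb]=\sum n_m[\LL_m]$. Put $a=\sum mn_m$ and $\kappa=\sum\binom m2n_m$. The first formula follows, and $\deg\bfb=3a$. The second follows from
$$\dim S_{n-m}=\tbinom{n+2}2-m(n+1)+\tbinom m2\qquad(n\geq m).$$
By the Riemann-Roch Theorem, $\dim\ovl J_n\leq\dim\ovl S_{n-a}$ for all $n$. Summing over $n,n-3,\dots$ gives $\dim J_n\leq\dim S_{n-a}$, which says that $\kappa\leq\binom a2$.

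Finally, $\bfb$ determines $a$ and $\kappa$ because $\varepsilon$ has infinite order. So if $J\subseteq J'$ have the same divisor then $J\ehd J'$, and $J=J'$ by $g$-divisibility.
\end{proof}

\begin{lemma}\label{I0}
There is a nonzero ideal $I_0$ of $W$ such that $I_0\subseteq IR\cap RI$ for every nonzero ideal $I$ of $W$.
\end{lemma}
\begin{proof}
By Corollary~\ref{finite}(3) we need only consider graded ideals $I$. Let $J_I\subseteq S$ be the $g$-divisible hull of $\wt IS$, so that $(J_I\cap H)^\circ=IR$. Take $\bfb$, $a$ and $\kappa$ as in Lemma~\ref{pic} for $J_I$. We show that $a$ is bounded. All implied constants below are independent of $I$.

By Corollary~\ref{finite}(3) and Theorem~\ref{stab}(1), $\gr I\ehd B(E,\MM(-\bfx),\rho)$. Since $\gr I\subseteq\ovl{J_I}$, we get $\bfb\leq[\bfx]_n$ for $n\gg0$. By Lemma~\ref{beta}, $\bfb$ is supported on the orbits of $\Pi$, and its coefficient at $\rho^i(p)$ is at most $e_p-\beta_{p,i}$. This coefficient is therefore at most $e_p$, and is zero for $i>c$. If $e=0$ then $a=0$. Otherwise write
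$$\bfb=\sum_{j=0}^{3a-1}\rho^{-l_j}(q_j),\qquad\text{where }q_j\in\rho^c(\Pi)\text{ and }0\leq l_0\leq l_1\leq\cdots.$$
No value occurs more than $e$ times among the $l_j$. Hence $l_j\geq\lfloor j/e\rfloor$, and $\sum l_j\geq 9a^2/(2e)-O(a)$.

Choose a group homomorphism $\psi:\Pic E\to\mathbb{Q}$ with $\psi(\varepsilon)=1$. Since $\rho=\sigma^{\mu/3}$, we have $\psi[\rho^{-l}(q)]=\psi[q]+l\mu/3$. Applying $\psi$ to the formula for $[\bfb]$ in Lemma~\ref{pic} gives
$$\frac{3\mu}{2e}\,a^2-O(a)\ \leq\ \frac\mu3\sum_jl_j\ =\ 3\kappa+O(a)\ \leq\ \frac32\,a^2+O(a).$$
As $e<\mu$, this bounds $a$.

Choose a nonzero graded ideal $I_1$ for which $a$ is largest. For any $I$, the inclusion $J_{I\cap I_1}\subseteq J_{I_1}$ gives $\bfb(J_{I\cap I_1})\geq\bfb(J_{I_1})$, so these divisors are equal. By Lemma~\ref{pic} the right ideals are equal too. Hence $I_1\subseteq(I\cap I_1)R\subseteq IR$.

This argument used only the properties of $S$ in Hypothesis~\ref{hyp} and (F1), and the fact that $\gr W\ehd B(E,\MM(-\bfx),\rho)$ with $\bfx$ virtually effective of degree less than $\mu$. These also hold for the opposite rings, with $\sigma^{-1}$ in place of $\sigma$ and a translate of $\bfx$ in place of $\bfx$. So there is a nonzero ideal $I_2$ contained in every $RI$. Take $I_0=I_1\cap I_2$.
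\end{proof}

\begin{theorem}\label{smallest}
The ring $W$ has a smallest nonzero ideal. So does every graded birational subalgebra of $R$. These ideals are graded.
\end{theorem}
\begin{proof}
\textit{Step 1: $L$ has finite length over $W$.} Each $z^jL_p/z^{j+1}L_p$ is a quotient of $M=L_p/zL_p$, so it suffices to treat $M$. Each $M_{\leq k}$ is finite dimensional, and $\dim\gr_kM\leq1$. For $k>c$ the point $\rho^k(p)$ does not occur in any $[\bfx]_n$. So $(\gr_kM)(\gr_nW)=\gr_{k+n}M$ for $n\gg0$, by Theorem~\ref{stab}(1). Hence every submodule of $M$ either lies in $M_{\leq c}$ or has finite codimension. In particular $M$ is noetherian.

A submodule of finite codimension contains $MI$ for some nonzero ideal $I$. By Lemma~\ref{I0} we have $P_pI=P_pRI\supseteq P_pI_0$, so the submodule contains $MI_0$. Now $M/MI_0$ is finite dimensional, since it is finitely generated over $W/I_0$. Thus $M$ is also artinian.

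\smallskip
\textit{Step 2: a uniform annihilator.} Let $h$ be the length of $L$. Let $I_3\neq0$ be the intersection of the annihilators of its finite dimensional composition factors, with $I_3=W$ if there are none. Any subquotient of a power $L^m$ has a filtration with $h$ layers, each a direct sum of copies of one composition factor of $L$. So every finite dimensional subquotient of $L^m$ is killed by $I_3^h$.

\smallskip
\textit{Step 3.} Let $I$ be a nonzero ideal of $W$, and let $v\in I_0$. By Lemma~\ref{I0}, $v=\sum v_jr_j$ with $v_j\in I$ and $r_j\in R$. Put $\mathfrak a=\{w\in W\mid r_jw\in W\text{ for all }j\}$. Then $v\mathfrak a\subseteq I$, so the finite dimensional module $(vW+I)/I$ is a quotient of $W/\mathfrak a$. By Theorem~\ref{stab}(2), $W/\mathfrak a$ embeds in a power of $L$. Step 2 now gives $vI_3^h\subseteq I$. Thus every nonzero ideal contains $I_0I_3^h\neq0$, and $W$ has a smallest nonzero ideal $I_W$.

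If $A$ is graded and birational, choose $W$, $a$ and $b$ as in Theorem~\ref{key}. Any nonzero ideal $I$ of $A$ contains $a(WbIaW)b\supseteq aI_Wb\neq0$. So $A$ also has a smallest nonzero ideal. Both ideals are graded by Corollary~\ref{finite}(3).
\end{proof}

\subsection*{Virtual blowups}

\begin{prop}\label{blowup}
Let $K\subseteq\wt W$ be the $g$-divisible ideal for which $K^\circ$ is the smallest nonzero ideal of $W$. Then
$$F=\{q\in Q\mid qK\subseteq K\}$$
is the largest graded order containing and equivalent to $\wt W$. It is a virtual blowup of $H$ at $\bfx$, and $\ovl F\subseteq B(E,\MM(-\bfx),\rho)$.
\end{prop}
\begin{proof}
The graded ring $F$ contains $\wt W$, and is equivalent to it because $FK\subseteq\wt W$. Let $G\supseteq\wt W$ be any equivalent graded order. By Lemma~\ref{in Hg} we may enlarge $G$ to a $g$-divisible order with $aGb\subseteq\wt W$, where $a,b\in\wt W$ are homogeneous and $\ovl a,\ovl b\neq0$. Put $\NN=\MM(-\bfx)$ and $B'=B(E,\NN,\rho)$.

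\smallskip
\textit{Step 1: $\ovl G\subseteq B'$.} Let $n\in\Z$, and view a nonzero $q\in\ovl G_n$ as a rational section of $\NN_n$. Suppose it has a pole at $\zeta\in E$. For $m\gg0$ we have $B'_m\subseteq\gr W$, and so $\ovl a\,s\,q\,s'\,\ovl b\in B'$ for all $s,s'\in B'_m$. Consider the order of this product at $\rho^{-m-\deg a}(\zeta)$. For large $m$ the factors $\ovl a$ and $\ovl b$ contribute nothing, because orbits are infinite. We can choose $s$ and $s'$ to contribute nothing, because $\NN_m$ is globally generated. The product then has a pole, a contradiction. So $q\in H^0(\NN_n)$. This space is zero for $n<0$, and Step 1 follows.

\smallskip
\textit{Step 2: $K$ is an ideal of $G$.} By Step 1 and $g$-divisibility, $G$ is cg. By Theorem~\ref{stab}(1), $\ovl G/\gr W$ is finite dimensional. So $G/\wt W$ is a finitely generated torsionfree graded $\Bbbk[g]$-module. Its quotient by $g-1$ is a finite dimensional $W$-bimodule, and is therefore killed by $K^\circ$ on both sides. Homogeneous elements of $G/\wt W$ inject into this quotient, so $GK+KG\subseteq\wt W$. Hence $GK^2+K^2G\subseteq K$. Minimality of $K^\circ$ gives $\wh{K^2}=K$, and so $GK+KG\subseteq K$. In particular $G\subseteq F$.

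\smallskip
Thus $F$ is the largest order of the stated kind. It follows that $F$ is a maximal order and that $F\cap H$ is a maximal $H$-order. It also follows that $F=\wh F$, so Steps 1 and 2 apply with $G=F$. Therefore $F$ is cg and $g$-divisible, $\ovl F\subseteq B'$, and $K\subseteq F\cap H$ is an ideal of $F$. Finally $\ovl K\ehd\gr W\ehd B'$. Hence $\ovl F\ehd B'$, and $F/K$ is finite over $\Bbbk[g]$.
\end{proof}

\section{The main classification}\label{sec main}

It remains to pass from an arbitrary order to a $g$-divisible one. The argument follows \cite[Section 8]{RSS1}, with Corollary~\ref{finite} and Theorem~\ref{smallest} supplying the finiteness it needs.

\begin{prop}\label{U to V}
Let $d$ be coprime to $\gamma$. Let $U\subseteq H^{(d)}$ be a cg subalgebra with $\Qg(U)=Q^{(d)}$ and $\ovl U\neq\Bbbk$, and put $V=\wh{U[g]}$. Then $V^\circ$ is birational, and $U\subseteq V^{(d)}$ are equivalent orders.
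\end{prop}
\begin{proof}
We keep the grading of $H$ throughout. Any homogeneous element of $Q$ can be moved into $Q^{(d)}$ by multiplying by a power of $g$, so $\Qg(V)=Q$. Hence $vH_1\subseteq V$ for some nonzero homogeneous $v\in V$. By $g$-divisibility we may assume $\ovl v\neq0$. So $V^\circ$ is birational, and has a smallest nonzero ideal $I$ by Theorem~\ref{smallest}.

Put $C=U[g]$ and $K=C\cap\wt I$. Since $g$ is central, both $K$ and $KU_{\geq1}$ are nonzero graded ideals of $C$. As $C^\circ=V^\circ$, the minimality of $I$ shows that both have image $I$ in $R$. Therefore $K/KU_{\geq1}$ is $g$-torsion.

Choose $u\in U_r$ with $r>0$ and $\ovl u\neq0$. As $I$ has finite codimension, it contains a monic polynomial in $(u^\circ)^\gamma$. Homogenising this polynomial with $g^r$ gives a homogeneous $w\in K$ with $\ovl w\neq0$. Apply Corollary~\ref{finite}(1) to the element $wu\in KU_{\geq1}$. It shows that $V/C$ and $K/KU_{\geq1}$ are finitely generated $\Bbbk[x,y,g]$-modules. Both are $g$-torsion, and the second is killed by $x$ and $y$. Hence $g^mV\subseteq C$ for all $m\gg0$, and $K/KU_{\geq1}$ is finite dimensional.

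By the graded Nakayama lemma, $K$ is a finitely generated right $U$-module. So is its direct summand $K^{(d)}\subseteq\Qg(U)$. Thus $aK^{(d)}\subseteq U$ for some nonzero homogeneous $a\in U$. Choose $m\gg0$ such that $b=g^mw$ has degree divisible by $d$. Then $V^{(d)}b\subseteq K^{(d)}$, and so $aV^{(d)}b\subseteq U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V=\wh{U[g]}$. By Proposition~\ref{U to V} and Theorem~\ref{key}, there is a lattice stabiliser $W$ such that $V\subseteq\wt W$ are equivalent orders. Its divisor $\bfx$ is virtually effective, with $0\leq\deg\bfx<\mu$. By Proposition~\ref{blowup}, $\wt W$ is contained in and equivalent to a virtual blowup $F$ at $\bfx$.

Thus $aFb\subseteq V$ for nonzero homogeneous $a,b\in V$. Multiplying by powers of $g$, we may take $a,b\in V^{(d)}$. Then $aF^{(d)}b\subseteq V^{(d)}$. By Proposition~\ref{U to V},
$$U\subseteq V^{(d)}\subseteq(F\cap H)^{(d)}\subseteq F^{(d)}$$
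are all equivalent orders. Since $U$ is a maximal $H^{(d)}$-order, $U=(F\cap H)^{(d)}$. As $d$ is coprime to $\gamma$, this also gives $V=F\cap H$, and hence $V=\wt W$.

Now let $G\subseteq Q^{(d)}$ be a graded order containing and equivalent to $U$. By Lemma~\ref{in Hg}, $\wh{G[g]}$ contains and is equivalent to $V=\wt W$. So $G\subseteq F^{(d)}$ by Proposition~\ref{blowup}. Hence $F^{(d)}$ is a maximal order, and it is the only one containing and equivalent to $U$.

Finally, $F/gF$ and $V/gV$ are graded subalgebras of $B(E,\MM(-\bfx),\rho)$, so they are noetherian by Lemma~\ref{bimodule}. A cg algebra is noetherian if its quotient by a central homogeneous element of positive degree is \cite[Lemma 8.2]{ATV1}. A Veronese ring of a noetherian cg algebra is noetherian \cite[Proposition 5.10]{AZ}. So $F$, $V$ and $U$ are noetherian.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{existence}]
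Given $\bfx$, take $\Pi$, $e_p$ and $\beta_{p,i}$ from Lemma~\ref{beta}. Choose $c$ such that $\beta_{p,i}=0$ for $i\leq-c$ and $\beta_{p,i}=e_p$ for $i>c$. Let $\xi_{p,i}\in(P_p)_{\leq i}$ be a homogeneous lift of a generator of $\gr_iP_p$. The $\xi_{p,i}$ with $-c<i\leq c$ form a basis of $(P_p)_{\leq c}/(P_p)_{\leq-c}$ over $\Bbbk[z]/(z^{e_p})$. So the lattices
$$N_p=(P_p)_{\leq-c}+\sum_{-c<i\leq c}z^{\beta_{p,i}}\Bbbk[z]\,\xi_{p,i}$$
define a lattice stabiliser with divisor $\bfx$. Apply Proposition~\ref{blowup}.
\end{proof}

\begin{example}
Let $H=S$ and $P=P(p,1)$. The lattice $P_{\leq0}$ has divisor $p$. If $\xi\in P$ is homogeneous of level $0$, then the lattice $P_{\leq-2}+\Bbbk\xi$ has divisor $p-\sigma^{-1}(p)+\sigma^{-2}(p)$. This is the non-effective divisor studied in \cite[Section 6]{Hi}.
\end{example}

\begin{thebibliography}{RSS0}

\bibitem[Aj]{Aj} K. Ajitabh, Modules over elliptic algebras and quantum planes, \emph{Proc. London Math. Soc.} 72 (1996).

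\bibitem[AS]{AS} M. Artin and J. T. Stafford, Noncommutative graded domains with quadratic growth, \emph{Invent. Math.} 122 (1995).

\bibitem[ATV1]{ATV1} M. Artin, J. Tate and M. Van den Bergh, Some algebras associated to automorphisms of elliptic curves, in \emph{The Grothendieck Festschrift, Vol.~I}, Birkh\"auser, 1990.

\bibitem[ATV2]{ATV2} M. Artin, J. Tate and M. Van den Bergh, Modules over regular algebras of dimension 3, \emph{Invent. Math.} 106 (1991).

\bibitem[AV]{AV} M. Artin and M. Van den Bergh, Twisted homogeneous coordinate rings, \emph{J. Algebra} 133 (1990).

\bibitem[AZ]{AZ} M. Artin and J. J. Zhang, Noncommutative projective schemes, \emph{Adv. Math.} 109 (1994).

\bibitem[CH]{CH} R. C. Cannings and M. P. Holland, Right ideals of rings of differential operators, \emph{J. Algebra} 167 (1994).

\bibitem[DV]{DV} K. De Naeghel and M. Van den Bergh, Ideal classes of three dimensional Sklyanin algebras, arXiv:math/0503729.

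\bibitem[Hi1]{Hi} D. Hipwood, Maximal orders in the Sklyanin algebra, arXiv:2008.06947.

\bibitem[Hi2]{thesis} D. Hipwood, PhD thesis, arXiv:1812.04137.

\bibitem[NS]{NS} T. A. Nevins and J. T. Stafford, Sklyanin algebras and Hilbert schemes of points, arXiv:math/0310045.

\bibitem[Ra]{Ra} E. M. Rains, The noncommutative geometry of elliptic difference equations, arXiv:1607.08876.

\bibitem[Ro]{Ro} D. Rogalski, Blowup subalgebras of the Sklyanin algebra, arXiv:0912.2304.

\bibitem[RSS0]{RSS0} D. Rogalski, S. J. Sierra and J. T. Stafford, Algebras in which every subalgebra is noetherian, arXiv:1112.3869.

\bibitem[RSS1]{RSS1} D. Rogalski, S. J. Sierra and J. T. Stafford, Classifying orders in the Sklyanin algebra, arXiv:1308.2213.

\bibitem[RSS2]{RSS2} D. Rogalski, S. J. Sierra and J. T. Stafford, Noncommutative blowups of elliptic algebras, arXiv:1308.2216.

\bibitem[VdB]{VdB} M. Van den Bergh, Blowing up of non-commutative smooth surfaces, \emph{Mem. Amer. Math. Soc.} 154 (2001).

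\bibitem[VV]{VV} M. Van den Bergh and M. Van Gastel, Graded modules of Gelfand-Kirillov dimension one over three-dimensional Artin-Schelter regular algebras, \emph{J. Algebra} 196 (1997).

\end{thebibliography}

\end{document}
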